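# Rotating Accelerator-Mode Islands of Arbitrary Order and Type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barash and Dana found numerically rotating accelerator-mode islands (RAIs) of the standard map in resonances of order $m\le3$, and asked whether pure RAIs of arbitrarily large order exist. We prove that *every* periodic itinerary of rotational resonances with nonzero net acceleration is realized by a chain of stable islands, for an open set of values of the nonintegrability parameter $K$. In particular, pure RAIs exist for every winding number $l/m$ with $m\ge2$ and every jumping index $w\ne0$. Explicit bounds are derived for the position and width of their windows in $K$. All orders already occur in $8.44<K<3\pi$. On the other hand, the values of $K\ge8$ at which pure RAIs of unbounded order coexist form a set of Hausdorff dimension zero.

## I. INTRODUCTION

Accelerator modes (AMs) are a basic source of ballistic motion and anomalous transport in kicked Hamiltonian systems [1,2]. For the standard map

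$$M:\quad p_{t+1}=p_t+K\sin x_t,\qquad x_{t+1}=x_t+p_{t+1}\ \ \mathrm{mod}\ 2\pi, \tag{1}$$

an AM of period $n$ and jumping index $w$ is a generalized periodic orbit (PO) with

$$p_{t+n}=p_t+2\pi w,\qquad x_{t+n}=x_t\ \ \mathrm{mod}\ 2\pi,\qquad w\in\mathbb Z\setminus\{0\}. \tag{2}$$

An orbit can be described by the rotational resonances [3] that it visits. Its *type* [4,5] lists their winding numbers $l_r/m_r$ and the number $q_r$ of rotations, of $m_r$ iterations each, made on each visit. For a PO, the list repeats a finite block $\Gamma=(l_1/m_1)_{q_1},(l_2/m_2)_{q_2},\dots$, with an integer $w_\tau$ added to all winding numbers at each repetition. If one period consists of $c$ blocks, the type is written $\tau=(\Gamma;w_\tau,c)$. Then $n=c\sum_rq_rm_r$ and $w=cw_\tau$.

Barash and Dana [6] called an AM island *rotating* (a RAI) if it visits a resonance of order $m>1$, and *pure* if all the resonances visited have the same order. They identified numerically RAIs with $m\le3$. Three of these were pure, of type $((l/m)_1;w,1)$ with $(l/m,w)=(1/2,1)$, $(1/3,1)$ and $(1/2,2)$. They left open the existence of pure RAIs of arbitrarily large order.

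Much is known about other aspects of islands in the map (1). Duarte [7] proved that elliptic points are abundant for a residual set of large $K$. Giorgilli and Lazutkin [8] proposed a symbolic classification of islands and predicted their windows. For sufficiently large $K$, De Simoi [9] constructed islands that pass once per period through the critical strips, and showed that almost every such $K$ has only finitely many of them. Families of low period have been studied in detail [10–12]. These works do not determine the rotational resonances that an island visits, and we know of no result on RAIs with $m>3$.

In this paper, we show that there is no restriction on the type of an AM island (Theorem 1). The proof continues a reflection-hyperbolic orbit from the anti-integrable limit $K=\infty$ of Aubry and Abramovici [13]. The orbit keeps its type, cannot reach $K=3$, and must become elliptic before it disappears. Forcing stable orbits by continuation is an idea familiar from the work of Yorke and Alligood [14]. We then locate the windows of pure RAIs for all $l/m$ and $w$ (Theorem 2), and show that their order is bounded for all $K\ge8$ outside a set of dimension zero (Theorem 3).

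Section II constructs the resonances for $K\ge3$. Theorem 1 is proved in Sec. III and Theorems 2 and 3 in Sec. IV. The results are discussed in Sec. V.

## II. RESONANCE ZONES AND TYPE POLYGONS

We lift $x_t$ to the real line, so that $p_t=x_t-x_{t-1}$, and use the coordinates $z_t=(x_{t-1},x_t)$. The map becomes

$$\Delta x_t\equiv x_{t+1}-2x_t+x_{t-1}=K\sin x_t. \tag{3}$$

This equation is invariant under time shifts, $t\to-t$, $x\to-x$, and $x_t\to x_t+2\pi(jt+k)$ with $j,k\in\mathbb Z$. Its linearization is $H\xi=0$, where

$$(H\xi)_t=Q_t\xi_t-\xi_{t-1}-\xi_{t+1},\qquad Q_t=2+K\cos x_t .$$

We denote by $T$ the trace of $DM^n$ on a PO. If the PO is nonhyperbolic, $|T|\le2$, then $H\xi=0$ has a nonzero complex solution with $|\xi_t|$ periodic. At a maximum of $|\xi_t|$ one must have $|Q_t|\le2$.

Ordered orbits will be obtained by comparison arguments in the spirit of Aubry [15]. Let $s(y)=\sin y$ for $|y|\le4/3$, continued linearly as a $C^1$ function. For a real sequence $a_t$ (a *code*) with $\Delta a_t$ bounded, consider

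$$\Delta x_t=Ks(x_t-2\pi a_t) \tag{4}$$

on a finite or infinite time interval, with $x$ prescribed at any adjacent boundary times. In terms of $y=x-2\pi a$, it reads

$$2y_t+Ks(y_t)=2\pi\Delta a_t+y_{t-1}+y_{t+1}.$$

Inverting the left-hand side gives a contraction in the sup norm. There is therefore a unique solution with $y$ bounded. It depends continuously on all the data, and $y=O(1/K)$ at interior times as $K\to\infty$.

The difference $d=x'-x$ of the solutions for codes $a'$ and $a$ obeys

$$(\gamma_t-\Delta)d_t=2\pi\gamma_t(a'_t-a_t),\qquad K\cos(4/3)\le\gamma_t\le K. \tag{5}$$

The maximum principle gives the following *comparison property*. If $a'-a$ is bounded and nonnegative, and $d\ge0$ on the boundary, then $d\ge0$. The inequality is strict at interior times unless all the data coincide. If $a'=a$, then $d$ decays exponentially away from the boundary.

We say that $x_t$ is *pinned* at an integer $a_t$ if $y_t=x_t-2\pi a_t$ lies in the interval defined by

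$$|y_t|<4/3,\qquad (K+2)|\sin y_t|\le2\pi. \tag{6}$$

At such a time, (3) and (4) coincide and $Q_t>2$. Moreover,

$$K\le Q_t\le K+2\qquad\text{for }K\ge8. \tag{7}$$

Indeed, (6) gives $K^2\cos^2y_t\ge(K-2)^2$ as soon as $K+3-4/K^2\ge\pi^2$.

An integer code is *balanced* if $|a_{t+k}+a_{t-k}-2a_t|\le1$ for all $t$ and $k$. The codes $\lceil\nu t+b\rceil$ and their pointwise limits are balanced.

**Lemma 1.** *For $K\ge3$, the solution of (4) on $\mathbb Z$ with a balanced code is pinned at all times. It is thus an orbit of $M$.*

*Proof.* By symmetry, take $t=0$, $a_0=0$ and $y_0\ge0$. The sequence $x'_t=2\pi-x_{-t}$ solves (4) with the code $a'_t=1-a_{-t}$, and $0\le a'-a\le2$. Hence $d=x'-x\ge0$. Here $d_0=2(\pi-y_0)$ and $d_0-d_1=Ks(y_0)$, while (5) at $t=1$ gives $(K+2)d_1\ge d_0$. Therefore

$$Ks(y_0)\le2(\pi-y_0)\frac{K+1}{K+2}. \tag{8}$$

For $K\ge3$, this implies $s(y_0)\le\frac8{15}(\pi-y_0)$. Since $\sin\frac43>0.97>\frac8{15}(\pi-\frac43)$, we get $y_0<4/3$. Then (8) gives $K\sin y_0+2y_0\le2\pi$, and (6) follows. ∎

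Fix $\nu=l/m$ in lowest terms and put

$$a^L_t=\lceil\nu t\rceil,\qquad a^R_t=\lfloor\nu t\rfloor+1.$$

These codes differ only when $m$ divides $t$. The translates of $a^L$ are the totally ordered codes $\lceil\nu t+j/m\rceil$, and $a^R$ is the one with $j=1$. By Lemma 1 and comparison, the solutions $x^L$ and $x^R$ are neighboring lifts of an ordered hyperbolic PO. The points $L=z_0^L$ and $R=z^R_0$ bound its gap around $x=\pi$.

Let $a^E$ equal $a^L$ for $t<0$ and $a^R$ for $t\ge0$, and define $a^F$ with $L$ and $R$ interchanged. These codes are the limits of $\lceil\nu t\pm\varepsilon(t+\frac12)\rceil$ as $\varepsilon\downarrow0$, so they are balanced. They give the homoclinic points $E=z_0^E$ and $F=z_0^F$.

Let $U_a(x_0)$ be the value at $t=-1$ of the solution of (4) on $t\le-1$ with boundary value $x_0$. Let $S_a(x_{-1})$ be the value at $t=0$ of the solution on $t\ge0$ with boundary value $x_{-1}$. By (5), both functions are increasing contractions. The principal zone is

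$$\mathcal Z(\nu)=\{z_0:\ U_L(x_0)<x_{-1}<U_R(x_0),\ \ S_L(x_{-1})<x_0<S_R(x_{-1})\}. \tag{9}$$

The resonance $l/m$ is the union of the zones $M^{-j}\mathcal Z(\nu)$, $0\le j<m$. Part (a) of the next lemma shows that (9) is the interior of the quadrilateral $LERF$ used in Refs. [3,6].

**Lemma 2.** *Let $K\ge3$.*

*(a) A point satisfying (9) with weak inequalities, at least one of them an equality, lies on one of the arcs $LE\subset W^u(L)$, $ER\subset W^s(R)$, $RF\subset W^u(R)$, $FL\subset W^s(L)$.*

*(b) If $z_0\in\mathcal Z(\nu)$, then*

$$2\pi\nu t\le x_t^L<x_t<x_t^R\le2\pi(\nu t+1),\qquad -m\le t\le0.$$

*In particular, $x_t$ is pinned at $\lceil\nu t\rceil$ for $-m<t<0$.*

*Proof.* (a) Suppose that $x_{-1}=U_L(x_0)$. The increasing functions $x-S_L(U_L(x))$ and $x-S_R(U_L(x))$ vanish at $x_0^L$ and $x_0^E$, respectively, so $x_0^L\le x_0\le x^E_0$. The solution defining $U_L(x_0)$ then lies between $x^L$ and $x^E$, which are both pinned at $a_t^L$ for $t<0$. It is therefore a true backward orbit, and it converges to $x^L$. The other three cases are analogous.

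(b) From $x_0>S_L(U_L(x_0))$ we get $x_0>x_0^L$, and similarly $x_0<x_0^R$. By continuity, $x_{-1}=U_a(x_0)$ for some convex combination $a$ of $a^L$ and $a^R$. The corresponding solution lies strictly between $x^L$ and $x^R$. For $-m<t<0$ the three codes agree, so this solution is pinned and satisfies (3). Hence it coincides with the orbit of $z_0$ down to $t=-m$. The outer inequalities follow by comparison with the linear codes $\nu t$ and $\nu t+1$, for which $y\equiv0$. ∎

A *link* is a nonvertical segment in the $(t,h)$ plane that joins two points of $\mathbb Z\times(\mathbb Z+\frac12)$ and contains no other such point. A link of slope $l/m$ lasts $m$ time units. An orbit *follows* the link of slope $l/m$ ending at $(t_1,k+\frac12)$ if

$$z_{t_1}-2\pi(k,k)\in\mathcal Z(l/m).$$

This means that it makes one rotation in the resonance $l/m$ during $t_1-m<t\le t_1$.

An orbit of type $\tau$ thus follows successive links with the slopes listed in $\tau$. By Lemma 2(b), successive links share an end point. They form the graph of a continuous function $h(t)$, the *type polygon*, and

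$$|x_t-2\pi h(t)|<\pi\qquad\text{for all }t. \tag{10}$$

All end points of these links are called *vertices*, even where the slope does not change. At all other times the orbit is pinned.

**Lemma 3.** *Along a continuous family of AMs with $K\ge3$, neither the links followed nor the signs of $x_t-\pi$ can change.*

*Proof.* On an AM, $p_t$ tends to infinities of opposite signs as $t\to\pm\infty$. On the arcs of Lemma 2(a), $p_t$ is bounded in one time direction, so an AM never meets them. If $x_{t_1}=\pi$, then (3) gives $x_{t_1+t}+x_{t_1-t}=2\pi$ for all $t$. Then $p_{t_1+1+t}=p_{t_1-t}$, which is also impossible for an AM. ∎

For the same reason, an island around an AM meets no zone boundary and has the type of its center, as observed in Ref. [5].

## III. ACCELERATOR-MODE ISLANDS OF ARBITRARY TYPE

**Theorem 1.** *Let $\tau=(\Gamma;w_\tau,c)$, with any block $\Gamma$, any $w_\tau\ne0$ and any $c\ge1$. There are numbers $3<K_1<K_2$ and an analytic family of AMs, defined for $K>K_1$, with the following properties.*

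*(a) The AM has type $\tau$, minimal period $n=c\sum_r q_rm_r$ and jumping index $w=cw_\tau$. Each of its points lies only in the resonance prescribed by $\tau$.*

*(b) It is elliptic for $K_1<K<K_2$, with $T\to2$ as $K\downarrow K_1$ and $T(K_2)=-2$.*

*(c) For all $K\in(K_1,K_2)$ outside a discrete subset, it is the center of a chain of islands bounded by invariant curves.*

*(d) If $J$ is the largest absolute difference between successive winding numbers in $\tau$, then*

$$2\pi(J-2)\le K_1<K_2<2\pi(J+2)+1.$$

*Proof.* The symmetry $x\to2\pi-x$ allows us to assume $w>0$.

**Step 1: the orbit at large $K$.** Draw the polygon $h$ with the slopes prescribed by $\tau$. Place the end of its last link of negative slope at $(0,\frac12)$. This link is succeeded by $q\ge0$ horizontal links and then by a link of positive slope. Define

$$\alpha_t=\begin{cases}h(t)&\text{if } n \text{ divides } t,\\ h(t)-\frac12&\text{at the other vertices where the slope increases},\\ h(t)+\frac12&\text{at the remaining vertices},\\ \text{the integer nearest to }h(t)&\text{at all other times.}\end{cases} \tag{11}$$

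Since $h(t+n)-h(t)=wt+k$ with $k$ an integer, $\Delta\alpha_t$ has period $n$. For $y=x-2\pi\alpha$, Eq. (3) reads

$$\epsilon_t\sin y_t=K^{-1}(2\pi\Delta\alpha_t+\Delta y_t),$$

where $\epsilon_t=-1$ if $n$ divides $t$ and $\epsilon_t=1$ otherwise. The implicit function theorem at $K^{-1}=0$ gives a unique small $n$-periodic solution $y=O(1/K)$. This is an AM of minimal period $n$ and index $w$, with

$$Q_t=\epsilon_tK+2+O(1/K),\qquad T=-K^n[1+O(1/K)]. \tag{12}$$

**Step 2: its type.** We show that this AM follows a link if and only if the link belongs to $h$. This step is a counterpart of Dana's determination of types through the sawtooth map [4]. Fix any link and, for this step only, translate the coordinates so that it is $\ell(t)=\nu t+\frac12$, $-m\le t\le0$.

Let $\bar x$ be the solution defining $S_L(x_{-1})$, and put $d=x-\bar x$. Let $t_1\ge0$ be the first time with $\alpha_{t_1}\ne a^L_{t_1}$. Such a time exists because $\alpha$ periodically takes half-integer values. For large $K$, we have $d_{-1}=0$ and $\Delta d_t=\gamma_td_t$ with $\gamma_t>0$ for $0\le t<t_1$. Hence $d_0=x_0-S_L(x_{-1})$ has the sign of $d_{t_1}$, which is the sign of $\alpha_{t_1}-a^L_{t_1}$.

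The other inequalities in (9) are treated in the same way. For large $K$, the link is therefore followed exactly when

$$a^L\prec\alpha\prec a^R \tag{13}$$

in lexicographic order, reading both forward from $t=0$ and backward from $t=-1$. Since $a^L_t=a^R_t$ for $-m<t<0$, it is equivalent to require (13) forward from every time in $(-m,0]$ and backward from every time in $[-m,0)$. In this form, the condition is symmetric under reflection of either axis.

Put $e=h-\ell$ and suppose that $e(t_0)\ge e(t_0-1)$. We claim that, reading forward from $t_0$,

$$e(t_0)\ge0\ \Rightarrow\ \alpha\succ a^L,\qquad e(t_0)>0\ \Rightarrow\ \alpha\succ a^R. \tag{14}$$

Indeed, let $e(t)\ge0$ and $e(t)\ge e(t-1)$. Then $\lfloor\alpha_t\rfloor\ge h(t)-\frac12\ge\nu t$, so $\alpha_t\ge a_t^L$. If equality holds, then $\alpha_t$ is an integer and $\alpha_t-\frac12<\ell(t)\le h(t)$. By (11), the slope of $h$ cannot decrease at $t$, so the hypotheses pass to $t+1$. Since equality cannot persist forever, the first implication follows.

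If $e(t)>0$, we have $\lfloor\alpha_t\rfloor>\nu t$, so $\alpha_t\ge a^R_t$. Equality now gives $\alpha_t-\frac12\le\ell(t)<h(t)$, and the same induction proves the second implication. The choice made in (11) at vertices without a change of slope was not used. Hence the mirror images of (14) hold as well.

If the link belongs to $h$, then $e=0$ on $[-m,0]$. The first implication and its mirror images give (13). If it does not, then $e$ is not identically zero on $[-m,0]$. After reflections, there is a $t_0\in(-m,0]$ with $e(t_0)>0$ and $e(t_0)\ge e(t_0-1)$, and the second implication violates (13).

For each link, the conclusion holds when $K$ is large enough. By Lemma 3, it holds along any continuation of the AM in $K\ge3$.

**Step 3: the elliptic window.** A PO continues uniquely and analytically in $K$ as long as $T\ne2$. Let $(K_1,\infty)$ be the maximal subinterval of $(3,\infty)$ on which our AM continues with $T<2$. Its minimal period remains $n$, since a shorter period would be preserved by the unique continuation back to large $K$.

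By (10), the points $z_0$ are bounded as $K\downarrow K_1$. Every limit point gives an AM at $K=K_1$. By the proof of Lemma 3, this AM has the same type and the same signs of $u_t=x_t-\pi$.

Suppose that $K_1=3$, so that

$$u_{t-1}+u_{t+1}=2u_t-3\sin u_t.$$

Apply Lemma 2(b) and (6) to the link of negative slope ending at $t=0$ and to the link of positive slope starting at $t=q$. This gives

$$u_{-1},\ u_{q+1}>\pi-\tfrac43>1.8 .$$

For $u<0$,

$$2u-3\sin u\le\sqrt5-2\arccos\tfrac23<0.6,\qquad u-3\sin u\le\sqrt8-\arccos\tfrac13<1.6 .$$

Two patterns are therefore impossible:

- (I) $u_t<0$, with one of $u_{t\pm1}$ larger than $1.8$ and the other positive.
- (II) $u_0,u_1<0$, with $u_{-1},u_2>1.8$. Adding the equations at $t=0$ and $t=1$ would give $u_{-1}+u_2<3.2$.

Each of the following cases is now contradictory.

- If $q\ne1$, then $\alpha_{\pm1}\ge1$, so $u_{\pm1}>0$. For large $K$, $u_0$ is small and $2u_0-K\sin u_0=u_{-1}+u_1>0$, so $u_0<0$. These signs persist and give (I).
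- If $q=1$ and $n>1$, then $\alpha_1=0$, so $u_1<0$. This gives (I) when $u_0>0$ and (II) when $u_0<0$.
- If $n=1$, then $3\sin x_0=2\pi w$, which is impossible.

Thus $K_1>3$. If a limiting AM had $T<2$, the family would extend below $K_1$. Hence $T\to2$ as $K\downarrow K_1$. By (12), there is a first $K_2>K_1$ with $T=-2$. This proves (a) and (b).

Next, (10) implies

$$|K\sin x_t-2\pi\Delta h(t)|<4\pi, \tag{15}$$

and $\max|\Delta h|=J$. This gives the lower bound in (d). If $K\ge2\pi(J+2)+1$, then (15) gives $|K\cos x_t|>5$. Hence $|Q_t|>2$ for all $t$ and the orbit is hyperbolic, which gives the upper bound.

**Step 4: nonlinear stability.** Let $\lambda^{\pm1}$ be the multipliers. Except at isolated values of $K$, we have $\lambda^k\ne1$ for $k=1,\dots,4$. In suitable complex coordinates, the return map then has the Birkhoff form

$$A\to\lambda A(1+\beta AB),\qquad B\to\lambda^{-1}B(1-\beta AB),$$

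up to terms of degree four. By Moser's theorem [16], an elliptic point satisfying these nonresonance conditions and $\beta\ne0$ is surrounded by invariant curves in every neighborhood. We show that $\beta\not\equiv0$ by evaluating it in the hyperbolic range $K\to\infty$.

Put $\sigma_t=K\sin x_t$ and $\kappa_t=K\cos x_t$. A deviation $\xi$ from the AM satisfies $H\xi=\frac12\sigma\xi^2+\frac16\kappa\xi^3+\cdots$. Expand it in the initial coordinates,

$$\xi_t=A\phi_t+B\chi_t+A^2\psi_t+AB\omega_t+A^2B\eta_t+\cdots .$$

Then $H\phi=H\chi=0$, and

$$H\psi=\tfrac12\sigma\phi^2,\qquad H\omega=\sigma\phi\chi,\qquad H\eta=\sigma(\phi\omega+\chi\psi)+\tfrac12\kappa\phi^2\chi .$$

Under $t\to t+n$, the sequences $\phi,\chi,\psi,\omega$ are multiplied by $\lambda,\lambda^{-1},\lambda^2,1$, respectively, while $\eta_{t+n}=\lambda(\eta_t+\beta\phi_t)$. Normalize the coordinates by $\chi_t\phi_{t+1}-\phi_t\chi_{t+1}=1$.

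With $W_t=\chi_t\eta_{t+1}-\eta_t\chi_{t+1}$, one has $\chi_t(H\eta)_t=W_{t-1}-W_t$ and $W_n-W_0=\beta$. Summing over a period gives

$$-\beta=\sum_{t=1}^n\left[\tfrac12\kappa_tg_t^2+\sigma_t(g_t\omega_t+\rho_t)\right],\qquad g_t=\phi_t\chi_t,\quad\rho_t=\chi_t^2\psi_t. \tag{16}$$

For large $K$, take $|\lambda|>1$. Then $\sigma_t=O(1)$ and $\kappa_t=\epsilon_tK+O(1/K)$. The ratios $\phi_{t-1}/\phi_t$ and $\chi_{t+1}/\chi_t$ are $O(1/K)$, so

$$g_t^{-1}=Q_t-\frac{\phi_{t-1}}{\phi_t}-\frac{\chi_{t+1}}{\chi_t}=\epsilon_tK+2+O(1/K).$$

The equation $H\omega=\sigma g$ gives $\omega=O(K^{-2})$. The periodic sequence $\rho$ satisfies

$$Q_t\rho_t-(\chi_t/\chi_{t+1})^2\rho_{t+1}-(\chi_t/\chi_{t-1})^2\rho_{t-1}=\tfrac12\sigma_tg_t^2 .$$

The coefficient of $\rho_{t+1}$ is of order $K^2$ and dominates the others, so $\rho=O(K^{-4})$. Since $\sum_{t=1}^n\epsilon_t=n-2$, Eq. (16) becomes

$$-2\beta=\frac{n-2}{K}-\frac{4n}{K^2}+O(K^{-3}). \tag{17}$$

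This is nonzero for large $K$, whatever the value of $n$.

Now $\beta$ is a rational function of $\lambda$ and of the Taylor coefficients of the return map, which are analytic for $K>K_1$. It can therefore be continued analytically from $(K_1,K_2)$ to large $K$, bypassing the isolated resonant values in the complex plane. By (17), it does not vanish identically on $(K_1,K_2)$. Since it is meromorphic there, its zeros are isolated. This proves (c). ∎

For $\tau=((0/1)_1;w,1)$, the construction reproduces Chirikov's window $2\pi|w|<K<\sqrt{4\pi^2w^2+16}$ [1].

## IV. PURE RAIs OF ARBITRARY ORDER

Theorem 1 gives pure RAIs of every order, with any number of rotations between jumps. For those with one rotation, which include the three examples of Ref. [6], the window can be located much more precisely. By symmetry, it suffices to take $w>0$.

**Theorem 2.** *Let $\tau=((l/m)_1;w,1)$, with $m\ge2$ and $w\ge1$. The window of Theorem 1 satisfies $K_1>8$ and*

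$$(2w+1)\pi-\frac{2\pi+2}{K_1}\le K_1<K_2<(2w+1)\pi. \tag{18}$$

*With $K=K_2$, its width obeys*

$$\frac{6}{K(K+2)^{2m-2}}<K_2-K_1<\frac{12}{K(K-1)^{2m-2}} \tag{19}$$

*and, uniformly in $l$, $m$ and $w$,*

$$K_2-K_1=\frac{8}{K(K+2)^{2m-2}}\,e^{O(m/K^2)}. \tag{20}$$

*In particular, all the windows with $w=1$ lie in $8.44<K<3\pi$.*

*Proof.* Let $K\ge8$ and $0\le u\le\pi/2$. Let $X_t(u,K)$ solve (4) on $-m<t<0$, with the code $a^L$ and the boundary values

$$X_0=\pi-u,\qquad X_{-m}=\pi-u-2\pi l.$$

It lies between $x^L$ and $x^R$, so it is pinned. Extend it by $X_{t+m}=X_t+2\pi l+2\pi w(t+m)$. The result is an AM exactly when (3) also holds at $t=0$, that is, when

$$\Psi(u,K)\equiv K\sin u-2u+\Theta(u,K)=2\pi w, \tag{21}$$

where $\Theta=2\pi(1-l)-X_{-1}-X_{1-m}$. At $u=0$, the boundary problem is invariant under $X_t\to2\pi(1-l)-X_{-m-t}$. Hence $\Theta(0,K)=0$.

By (7), the operator $H$ with zero boundary values has an inverse of sup norm at most $1/(K-2)$. The derivative $v=-\partial_uX$ solves $Hv=0$ with boundary values $1$. Thus $0<v_t\le2/K$ at interior times, and $v_{-1},v_{1-m}\ge1/(K+2)$. Also,

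$$H\partial_u^2X=Kv^2\sin X,\qquad H\partial_KX=-\sin X.$$

Using (6), we obtain

$$\frac2{K+2}\le\Theta_u\le\frac4K,\qquad|\Theta_{uu}|\le\frac{16\pi}{K^2(K-2)},\qquad|\Theta_K|\le\frac{4\pi}{K^2-4}. \tag{22}$$

Let $I$ be the interval on which $\frac32\le K\cos u\le\frac52$. To its left $\Psi_u>\frac12$, and to its right $\Psi_u<0$. On $I$ we have $\sin u>0.9499$, so

$$0.93\le-\Psi_{uu}/K\le1.02,\qquad0.74\le\Psi_K\le1.21. \tag{23}$$

Both quantities in (23) are also $1+O(K^{-2})$. Hence $\Psi$ has a unique maximum $\mu(K)$, attained at a point $u_c\in I$, and $\mu'(K)=\Psi_K(u_c,K)>0$. We claim that

$$K-\pi+\frac{\pi}{K+2}\le\mu(K)\le K-\pi+\frac{2\pi+2}K. \tag{24}$$

The lower bound follows by taking $u=\pi/2$. For the upper bound, write $u_c=\pi/2-\delta$, where $\sin\delta\le2/K$. Then $(1-2/K)\delta\le\delta\cos\delta\le\sin\delta$, and $\cos\delta\le1-\frac12\sin^2\delta$. Together with $\Theta\le4u/K$, these inequalities give

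$$\mu\le K-\pi+\frac{2\pi}K+2\sin\delta-\frac K2\sin^2\delta\le K-\pi+\frac{2\pi+2}{K}.$$

By (24), $\mu(8)<2\pi$. There is thus a unique $K_*>8$ with $\mu(K_*)=2\pi w$. For $K>K_*$, Eq. (21) has a unique root $u_-\in(0,u_c)$. This root tends to zero as $K\to\infty$, so it gives the AM of Theorem 1.

By the MacKay–Meiss formula [17], $T-2$ is the determinant of $H$ on $m$-periodic sequences. Eliminating the interior variables gives

$$2-T=D\,\Psi_u(u_-,K), \tag{25}$$

where $D$ is the determinant of $H$ on $-m<t<0$. The first pivot of this tridiagonal matrix is $Q_{1-m}$, and each later pivot lies in $[Q_t-1/(K-1),Q_t]$. By (6), $Q_t=K+2+O(1/K)$. Therefore

$$K(K-1)^{m-2}\le D\le(K+2)^{m-1},\qquad D=(K+2)^{m-1}e^{O(m/K^2)}. \tag{26}$$

Equation (25) shows that $T<2$ for $K>K_*$ and that $T\to2$ at $K_*$. Thus $K_1=K_*$, and (24) gives the lower bound in (18).

At $K=K_2$, we have $\Psi_u(u_-)=4/D\le\frac12$, so $u_-\in I$. Consequently,

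$$\frac{16}{D^2}=-2\int_{u_-}^{u_c}\Psi_{uu}\Psi_u\,du=2\theta_1K_2[\mu(K_2)-2\pi w]=2\theta_1\theta_2K_2(K_2-K_1). \tag{27}$$

Here $\theta_1$ and $\theta_2$ are mean values of the two quantities in (23). Together with (26), this proves (19) and (20). It also gives

$$\mu(K_2)-2\pi w<\frac9{K_2^3}<\frac\pi{K_2+2}.$$

The lower bound in (24) then implies $K_2<(2w+1)\pi$. ∎

Table I compares the leading term of (20) with the published windows.

**Table I.** Pure RAIs. The values of $K_1$ and $K_2-K_1$ come from Table II of Ref. [6].

| $l/m$ | $w$ | $K_1$ | $K_2-K_1$ | $8/[K(K+2)^{2m-2}]$ |
|---|---|---|---|---|
| 1/2 | 1 | 8.67893 | $9.3\times10^{-3}$ | $8.1\times10^{-3}$ |
| 1/3 | 1 | 8.91596 | $7\times10^{-5}$ | $6.3\times10^{-5}$ |
| 1/2 | 2 | 15.2394 | $1.9\times10^{-3}$ | $1.8\times10^{-3}$ |

In Theorem 2, the value of $K$ is adjusted to the resonance. The next result shows that this is essentially unavoidable. It covers all pure RAIs, whatever their period and number of jumps.

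**Theorem 3.** *Let $\mathcal P_N$ be the set of $K\in[8,\bar K]$ for which some nonhyperbolic PO has a type with all orders $m_r>N$. Then $\mathcal P_N$ is covered by at most $C\bar KN^4$ intervals of length $CN7^{-N}$, where $C$ is an absolute constant. Hence the set of $K\ge8$ with pure RAIs of unbounded order has Hausdorff dimension zero.*

*Proof.* For such a PO, choose a solution of $H\xi=0$ and the time origin so that $|\xi_t|\le\xi_0=1$. Then $|Q_0|\le2$. By (7), $x_0$ is not pinned, so $t=0$ is a vertex. Place it at $(0,\frac12)$. Since $-\frac12\le\cos x_0\le0$, a reflection allows us to assume

$$x_0\in I'=[\pi/2,2\pi/3].$$

Write the two adjacent links as $h(\pm t)=\frac12+\nu_\pm t$, $t\ge0$. For $1\le t\le N$, the value $x_{\pm t}$ is pinned at $\lceil\nu_\pm t\rceil$. By adding $2\pi jt$ to the orbit, we may take $0<\nu_-<1$. Then (15) gives $|\nu_+|<\bar K$.

The word $(\lceil\nu t\rceil)_{t=1}^N$ is constant for $\nu$ between consecutive fractions with denominators at most $N$. There are thus $O(\bar KN^4)$ possible pairs of words. We show that each pair confines $K$ to one short interval.

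For each word, fix a rational $\bar\nu$ that produces it. Let $\bar x_t(x,K)$ solve (4) on $t\ge1$, with the code $\lceil\bar\nu t\rceil$ and $\bar x_0=x\in I'$. This is the time reversal of a backward orbit on the arc $LE$ of the resonance $-\bar\nu$, so it is pinned. For the given pair of words, define

$$\Phi(x,K)=2x+K\sin x-\bar x_1^+(x,K)-\bar x_1^-(x,K).$$

The last two bounds in (22) hold for $\bar x_1^++\bar x_1^-$, with the same proof. On $I'$, therefore, $\Phi$ is concave in $x$ and $\Phi_K>0.6$.

Set $x=x_0$ and consider the side $t>0$. The difference $d_t=x_t-\bar x_t$ has $d_0=0$ and $|d_N|<3$. By (7), $|d_{t+1}|\ge7|d_t|$ for $0\le t<N$, so $|d_t|<3\cdot7^{t-N}$. Similarly, $v_t=\partial_x\bar x_t$ satisfies $0<v_t\le7^{-t}$.

For $V_t=v_t\xi_{t+1}-v_{t+1}\xi_t$ and $1\le t\le N$, Eq. (6) gives

$$|V_t-V_{t-1}|=K|\cos x_t-\cos\bar x_t|\,v_t|\xi_t|\le2\pi|d_t|v_t\le6\pi\,7^{-N}.$$

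Since $|V_N|\le2\cdot7^{-N}$, it follows that $|\xi_1-v_1|=|V_0|\le(2+6\pi N)7^{-N}$. The same estimates hold on the side $t<0$.

The orbit satisfies $2x_0+K\sin x_0=x_1+x_{-1}$ and $Q_0=\xi_1+\xi_{-1}$. Hence both $\Phi$ and $\Phi_x$ are $O(N7^{-N})$ at $(x_0,K)$. By concavity,

$$\max_{x\in I'}\Phi(x,K)=O(N7^{-N}).$$

The left-hand side depends only on $K$ and on the pair of words, and it increases with $K$ at a rate of at least $0.6$. This confines $K$ to an interval of length $O(N7^{-N})$.

Finally, a parameter in $[8,\bar K]$ with pure RAIs of unbounded order belongs to every $\mathcal P_N$. Since $N^4(N7^{-N})^\varepsilon\to0$ for every $\varepsilon>0$, these parameters form a set of dimension zero. ∎

## V. DISCUSSION AND CONCLUSIONS

We have shown that the RAIs found in Ref. [6] belong to a complete family. Any finite list of resonances, any numbers of rotations in them, and any nonzero net jump are realized by stable islands of the standard map. The proof does not rely on the resonances forming a partition of phase space. Its main ingredient is that acceleration prevents a PO from meeting a zone boundary or the symmetry line $x=\pi$. Information obtained at $K=\infty$ therefore remains valid in the elliptic window.

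In particular, the question raised in Ref. [6] has a positive answer. Pure RAIs, whose momentum grows in steps lasting $m$ iterations, exist for every $m\ge2$ in one interval of $K$ of length less than $1$. Equation (19) indicates why they are hard to detect: for $w=1$ and $m=4$, the window is already narrower than $10^{-5}$.

The orbits of Theorem 2 pass once per period near a critical point of the force, as do those studied at large $K$ in Refs. [8,9]. Here their resonances are identified, and the estimates hold down to $w=1$, uniformly in $l/m$. Theorem 3 is similar in spirit to the measure-zero theorem of Ref. [9]. It restricts the orders of the resonances instead of the number of critical passages.

Some questions remain open. We have not decided whether the exceptional set in Theorem 3 is empty. Our construction of the zones does not cover $K<3$, where Ref. [6] reports further windows, although Theorem 1 shows that every accelerating type also occurs at some $K>3$. Finally, we have not estimated the stickiness of high-order RAIs, which determines their contribution to anomalous chaotic transport.
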